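# Optimal reinsurance with partially observed jump clusters: a BSDE solution without exponential moments, and the critical risk aversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brachetta, Callegaro, Ceci and Sgarra characterise optimal reinsurance in a partially observed dynamic contagion model by a BSDE, assuming exponential moments of all orders. We assume only first moments. We prove that an optimal strategy exists and is characterised by a BSDE whenever some strategy has finite expected utility, and that the BSDE is solvable only in that case. For light-tailed hidden shocks and the usual premium principles, we find the exact risk aversion at which the problem degenerates. It is given by one scalar ODE and does not depend on the hidden shocks. We also show that the original theorem fails for large risk aversion whenever there is self-excitation, and we prove a corrected version.

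## 1. The problem and earlier results

### The model of [1]

Fix $T,\alpha,\beta,\lambda_0,\eta>0$ and $\rho,r\ge0$. Hidden shocks arrive at the times $\sigma_j$ of a Poisson process of rate $\rho$. Their sizes $\zeta_j$ are i.i.d. copies of a positive variable $\zeta$, independent of the times. Claims form a marked point process $m(dt,dz)$ on $(0,T]\times(0,\infty)$. For a Borel function $\ell\ge0$, put

$$S_t=\sum_{\sigma_j\le t}\zeta_je^{-\alpha(t-\sigma_j)},\qquad \mu_t=\beta+(\lambda_0-\beta)e^{-\alpha t}+\int_0^t\!\!\int e^{-\alpha(t-s)}\ell(z)\,m(ds,dz).$$

Given the shocks, $m$ has compensator $(\mu_{t-}+S_{t-})F(dz)dt$, where $F$ is the law of the claim size $Z$. Our only standing moment assumption is

$$EZ+E\ell(Z)+E\zeta<\infty .$$

Gronwall's lemma, applied up to the $n$th claim, shows that the number of claims is integrable. So there is no explosion.

The insurer observes only the completed natural filtration $(\mathcal H_t)$ of $m$. Predictability and martingales refer to this filtration unless stated otherwise. In it, $m$ has compensator $\hat\lambda_tF(dz)dt$, where $\hat\lambda$ is the predictable projection of $\mu_-+S_-$. Write $\tilde m$ for the compensated measure.

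Contracts form a nonempty compact metric space $U$. The retention $\Phi(z,u)\in[0,z]$ is Borel in $z$ and continuous in $u$. The insurance premium $c_t\ge0$ and the reinsurance premium $q_t(u)\ge0$ are predictable, and $q_t$ is continuous in $u$. With $q^{\max}_t=\max_uq_t(u)$, we assume $\int_0^T(c_t+q_t^{\max})dt<\infty$ a.s.

A *strategy* is a predictable $U$-valued process. Put $a_t=\eta e^{r(T-t)}$ and

$$D^u_t=\exp\Big(\int_0^ta_s(q_s(u_s)-c_s)\,ds+\int_0^t\!\!\int a_s\Phi(z,u_s)\,m(ds,dz)\Big).$$

Maximising the expected exponential utility of terminal wealth is equivalent to minimising $J(u)=ED^u_T$. The value process is

$$V_t=\operatorname*{ess\,inf}_uE[D^u_T/D^u_t\mid\mathcal H_t].$$

A strategy is *admissible* if $J(u)<\infty$. The problem is *well posed* if an admissible strategy exists. A random variable $X\ge0$ is *light* if $Ee^{kX}<\infty$ for every $k>0$.

### The theorem to be improved

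Assumption 4.5 of [1] (we use the arXiv numbering) has two parts.

- **(E1)** $Z$, $\ell(Z)$ and $\zeta$ are light.
- **(E2)** $\int_0^Tq^{\max}_tdt$ is light.

Suppose $U$ contains the null contract $u^\circ$, with $\Phi(z,u^\circ)=z$ and $q(u^\circ)=0$. Put $D^\circ=D^{u^\circ}$ and $\xi=D_T^\circ$. Up to a constant factor, the BSDE of [1] is

$$W_t=\xi-\int_t^T\max_u\tilde f^u(s,W_{s-},\Psi_s)\,ds-\int_t^T\!\!\int\Psi_s(z)\,\tilde m(ds,dz),\tag{1}$$

where, for $w\ge0$,

$$\tilde f^u(t,w,\theta)=-a_tq_t(u)w+\hat\lambda_t\int\big(1-e^{-a_t(z-\Phi(z,u))}\big)(w+\theta(z))F(dz).$$

Call a solution *square-integrable* if $E\int_0^T(W_t^2+\hat\lambda_t\int\Psi_t^2dF)\,dt<\infty$. Theorem 5.7 of [1] asserts, under (E1) and (E2), that $W=D^\circ V$ gives the unique square-integrable solution and that maximisers of $\tilde f^u$ are optimal.

### Other known results

Brachetta and Ceci [2] treat bounded intensities. Ceci and Cretarola [3] treat the present model under full information. They assume (E1) and (E2) and import the moment lemmas of [1]. They also report a closed-form solution by Wu et al. (2024) for a fully observed, purely self-exciting model.

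The general BSDE theorems of [4, 5] need exponentially weighted integrability. That of [6] needs a bounded compensator and all exponential moments. Guo and Zhang [7] prove minimality of the value and existence of optimal policies for risk-sensitive piecewise deterministic problems with nonnegative running costs. For uncontrolled processes, affine transform formulas and critical exponential moments are classical [8, 9].

## 2. Results

The variable $\xi$ is often not integrable, so we work with an equation for $V$ itself:

$$Y_t=1+\int_t^Tf(s,Y_{s-},\Theta_s)\,ds-\int_t^T\!\!\int\Theta_s(z)\,\tilde m(ds,dz),\qquad f=\min_{u\in U}f^u,\tag{2}$$

$$f^u(t,y,\theta)=a_t(q_t(u)-c_t)y+\hat\lambda_t\int\big(e^{a_t\Phi(z,u)}-1\big)(y+\theta(z))F(dz)\in(-\infty,\infty].$$

A *solution* consists of a càdlàg adapted $Y\ge0$ and a predictable field $\Theta$ with $Y_-+\Theta\ge0$, such that (2) holds and $\int_0^T(|f|+\hat\lambda\int|\Theta|dF)\,ds<\infty$ a.s. The jumps of $Y$ determine $\Theta$ almost everywhere. For a solution and a strategy, set

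$$\Delta^u_t=f^{u_t}(t,Y_{t-},\Theta_t)-f(t,Y_{t-},\Theta_t)\in[0,\infty].$$

**Theorem 1 (no exponential moments).** The problem is well posed if and only if (2) has a solution. In that case:

(a) $V$ is the first component of a solution, and every solution satisfies $Y\ge V$.

(b) $V$ is the only solution $Y$ such that $D^uY$ is of class (D) for every admissible $u$.

(c) An optimal strategy exists. With $\Delta^u$ computed from $V$, a strategy is optimal if and only if $\Delta^u=0$, $dt\otimes dP$-a.e. Every admissible $u$ satisfies

$$J(u)=V_0+E\int_0^TD^u_t\Delta^u_t\,dt.\tag{3}$$

The next theorem decides when the problem is well posed. It uses the following condition on the premiums.

**(P)** There are bounded Borel functions $\bar c(t)\ge0$ and $\bar q(t,u)\ge0$, with $\bar q$ continuous in $u$, such that

$$R=\int_0^T\Big(|c_t-\bar c(t)\hat\lambda_t|+\max_u|q_t(u)-\bar q(t,u)\hat\lambda_t|\Big)dt\quad\text{is light.}$$

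Bounded premiums satisfy (P) with $\bar c=\bar q=0$. The expected value principle satisfies it with $R=0$, and so does the variance principle when $EZ^2<\infty$. Define

$$h_\eta(t,b)=\min_u\Big\{a_t(\bar q(t,u)-\bar c(t))+\int\big(e^{a_t\Phi(z,u)+b\ell(z)}-1\big)F(dz)\Big\}\in(-\infty,\infty],$$

and consider

$$B'(t)=\alpha B(t)-h_\eta(t,B(t)),\qquad B(T)=0.\tag{4}$$

Call (4) *solvable* if it has a real-valued absolutely continuous solution on $[0,T]$. Let $\eta^*\in[0,\infty]$ be the supremum of those $\eta$ for which (4) is solvable, with $\sup\emptyset=0$.

**Theorem 2 (critical risk aversion).** Assume (P) and that $\zeta$ is light.

(a) The problem is well posed if $\eta<\eta^*$. Every strategy has $J(u)=\infty$ if $\eta>\eta^*$.

(b) Assume also (E1) and $R=0$. If $h_\eta(t,0)\ge0$ for all $t$, the problem is well posed if and only if (4) is solvable.

(c) Assume (E1), $R=0$, $r=0$, and that $\bar c,\bar q$ do not depend on $t$. Then the problem is well posed if and only if $T<T^*(\eta)$, where

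$$T^*(\eta)=\begin{cases}\displaystyle\int_0^\infty\frac{db}{h_\eta(b)-\alpha b}&\text{if }h_\eta(b)>\alpha b\text{ for all }b\ge0,\\[2mm] \infty&\text{otherwise.}\end{cases}$$

Part (a) needs only first moments of $Z$ and $\ell(Z)$. Although the filter is infinite-dimensional, $\eta^*$ does not depend on $\rho$, on the law of $\zeta$, or on $\beta$ and $\lambda_0$.

For light tails there is also an explicit uniqueness class. Put

$$\Lambda_t=\int_0^t\!\!\int(1+z+\ell(z))\,m(ds,dz).$$

Let $\mathcal G$ be the class of càdlàg adapted $Y\ge0$ such that $\sup_te^{-K\Lambda_t}Y_t\in L^p$ for some $K\ge0$ and $p>1$. We weaken (E2) to the following condition.

**(Q)** There are a constant $K_0\ge0$ and a light $R'$ such that $\int_0^tq_s^{\max}ds\le K_0\Lambda_t+R'$ for all $t$.

When $\zeta$ is light, (P) implies (Q), by (5) below.

**Theorem 3.** Assume (E1) and (Q).

(a) Every solution of (2) in $\mathcal G$ equals $V$. If (P) holds and $\eta<\eta^*$, then $V\in\mathcal G$.

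(b) If $u^\circ\in U$ and $\xi\in L^2$, then $W=D^\circ V$ gives the unique nonnegative square-integrable solution of (1). The maximisers of $\tilde f^u$ are exactly the optimal strategies.

(c) If $u^\circ\in U$, (E2) holds, and (1) has a square-integrable solution of any sign, then $\xi\in L^p$ for all $p<2$.

The integrability condition on $\xi$ is not automatic. Let $C_T=\int_0^T\!\int z\,m(dt,dz)$.

**Corollary 4.** Assume (E1) and $P(\ell(Z)>0)>0$. For all sufficiently large $\eta$,

$$Ee^{\eta C_T}=\infty\qquad\text{and}\qquad Ee^{\eta\int_0^T\hat\lambda_tdt}=\infty .$$

Consequently:

- With bounded premiums, (E2) holds, but (1) has no square-integrable solution for large $\eta$. So Theorem 5.7 of [1] is false as stated.
- Under the expected value principle, with any nontrivial contract available, (E2) fails.

If $\ell=0$, then (E1) gives $Ee^{kC_T}=E\exp\big((Ee^{kZ}-1)\int_0^T(\mu+S)dt\big)<\infty$ for all $k$. So Theorem 3(b) recovers the theorem of [1] in that case.

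The error in [1] is Lemma A.1, on which Lemmas 4.6 and B.1 rest. It claims that $Ee^{\int b\,dN}=Ee^{\int(e^b-1)dt}$ for a standard Poisson process $N$ and predictable $b$. Take $b=\log2$ up to and including the first jump, and $b=0$ afterwards. The two sides are then $2-e^{-T}$ and $1+T$.

**Credit for methods.** The proof of Theorem 1 adapts monotone value iteration, as in [7], to signed running costs and controlled jump costs. It combines this with the reduction to equations between jumps [5] and the martingale optimality principle used in [1, 2]. Theorem 2 uses the affine structure of [8] and the classical entropy inequality. To my knowledge, Theorems 1–3 and Corollary 4 are new for this problem.

## 3. Preliminaries

Put $\bar S=\sum_{\sigma_j\le T}\zeta_j$ and $\Sigma=\sup_tE[\bar S\mid\mathcal H_t]$. Since $0\le S\le\bar S$,

$$0\le\hat\lambda_t-\mu_t\le\Sigma\quad dt\otimes dP\text{-a.e.},\qquad \lambda_0\wedge\beta\le\mu_t\le(\lambda_0\vee\beta)+\Lambda_t.\tag{5}$$

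If $\zeta$ is light, so is the compound Poisson variable $\bar S$. Then $\Sigma$ is light by the inequalities of Jensen and Doob.

**Histories.** A history is a finite sequence $\gamma=(t_1,z_1,\dots,t_n,z_n)$ with $0<t_1<\dots<t_n\le T$. Write $t_\gamma=t_n$, with $t_\emptyset=0$. Write $\gamma\oplus(s,z)$ for $\gamma$ followed by one more claim, and $\gamma_t$ for the history observed on $[0,t]$.

Every predictable process with values in a Polish space is indistinguishable from one of the form $\phi(\gamma_{t-},t)$ with $\phi$ Borel [10]. We represent strategies, $c$ and the $C(U)$-valued process $q$ in this way.

Let $\mu^\gamma$ be the path of $\mu$ determined by $\gamma$. For $t\ge t_\gamma$, the likelihood of $\gamma$ is the following expectation over the shocks:

$$\varphi(\gamma,t)=E\Big[\prod_{i\le n}(\mu^\gamma_{t_i-}+S_{t_i})\;e^{-\int_0^t(\mu^\gamma_s+S_s)ds}\Big]>0 .$$

It is finite. Indeed, for $i<n$ we have $S_{t_i}\le e^{\alpha T}(t_n-t_i)^{-1}\int_0^{t_n}S_sds$. So the exponential absorbs the first $n-1$ factors, and the last factor is integrable.

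Bayes' formula gives $\hat\lambda(\gamma,t)=\varphi(\gamma\oplus(t,z),t)/\varphi(\gamma,t)$, which equals $-\partial_t\log\varphi(\gamma,t)$ for a.e. $t$. Hence

$$\int_{t_\gamma}^T\hat\lambda(\gamma,s)\,ds<\infty\quad\text{for every }\gamma .$$

In particular, after any history there is a positive probability of no further claim. The histories with $\int_{t_\gamma}^T(c+q^{\max})(\gamma,s)ds=\infty$ are therefore a.s. never visited. We set $c=q=0$ on them.

**Lemma 5.** (a) If lower semicontinuous functions $g_n$ on $U$ increase to $g$, then $\min g_n\uparrow\min g$.

(b) Let $g(x,u)$ be an increasing limit of real functions that are measurable in $x$ and continuous in $u$. Then $\min_ug(x,u)$ is measurable, and there is a measurable minimiser.

*Proof.* (a) The sets $\{g_n\le\sup_j\min g_j\}$ are nonempty, compact and decreasing, so they have a common point.

(b) By (a), $\min_Ag(x,\cdot)$ is measurable for each nonempty closed $A\subset U$. The set of minimisers is closed and nonempty, and it meets $A$ exactly when $\min_Ag=\min_Ug$. The Kuratowski–Ryll-Nardzewski selection theorem applies. ∎

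## 4. Proof of Theorem 1

We use the convention $0\cdot\infty=0$. Put $\kappa(\gamma,s)=a_sc(\gamma,s)+\hat\lambda(\gamma,s)$. For Borel $w(\gamma,t)\in[0,\infty]$, define

$$I_w(\gamma,s,u)=\hat\lambda(\gamma,s)\int e^{a_s\Phi(z,u)}w(\gamma\oplus(s,z),s)F(dz),$$

$$G_w(\gamma,s,u)=a_sq(\gamma,s,u)\,w(\gamma,s)+I_w(\gamma,s,u),$$

$$\mathcal Tw(\gamma,t)=e^{-\int_t^T\kappa}+\int_t^Te^{-\int_t^s\kappa}\min_uG_w(\gamma,s,u)\,ds .$$

Truncating $w$ and $e^{a\Phi}$ shows that Lemma 5(b) applies to $G_w$. For a strategy $u$, define $\mathcal T^u$ in the same way, with the minimum replaced by evaluation at $u(\gamma,s)$.

**Step 1: the cost of a strategy.** Fix $u$, and write $b(s)=a_sq(\gamma,s,u(\gamma,s))$. Set

$$\mathcal S^uw(\gamma,t)=e^{\int_t^T(b-\kappa)}+\int_t^Te^{\int_t^s(b-\kappa)}I_w(\gamma,s,u(\gamma,s))\,ds .$$

The iterates $(\mathcal S^u)^n0$ increase to a fixed point $j^u$ of $\mathcal S^u$. It is the least $w\ge0$ with $w\ge\mathcal S^uw$.

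Condition successively on the next claim. This shows that the $n$th iterate at $(\gamma_t,t)$ is the $\mathcal H_t$-conditional expectation of $D^u_T/D^u_t$ restricted to the event of fewer than $n$ claims in $(t,T]$. Since there is no explosion,

$$j^u(\gamma_t,t)=E[D^u_T/D^u_t\mid\mathcal H_t].$$

For fixed $w$ and $\gamma$, the function $\mathcal S^uw(\gamma,\cdot)$ is the least $[0,\infty]$-valued solution of

$$y(t)=e^{-\int_t^T\kappa}+\int_t^Te^{-\int_t^s\kappa}\big(b(s)y(s)+I_w(\gamma,s,u(\gamma,s))\big)ds .$$

Indeed, by Tonelli's theorem, the $n$th Picard iterate from zero is the formula for $\mathcal S^uw$ with $e^{\int b}$ replaced by the first $n$ terms of its series.

Taking $w=j^u$ gives $j^u=\mathcal T^uj^u$. Also, $w=\mathcal T^uw$ implies $w\ge\mathcal S^uw$, hence $w\ge j^u$. So $j^u$ is the least fixed point of $\mathcal T^u$.

**Step 2: an optimal strategy.** The iterates $\mathcal T^n0$ increase to some $v$. Lemma 5(a) and monotone convergence give $v=\mathcal Tv$. Since $\mathcal T\le\mathcal T^u$, induction gives $v\le j^u$ for every $u$.

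Let $u^*$ be a Borel minimiser of $G_v$. Then $v=\mathcal T^{u^*}v$, so $v\ge j^{u^*}$ by Step 1. Therefore

$$V_t=v(\gamma_t,t)=E[D_T^{u^*}/D_t^{u^*}\mid\mathcal H_t].\tag{6}$$

Thus $u^*$ is optimal, and the problem is well posed exactly when $v(\emptyset,0)<\infty$.

**Step 3: $V$ solves (2).** Suppose $v(\gamma,t_\gamma)<\infty$. From $v=\mathcal Tv$ we get $\int_{t_\gamma}^T\min_uG_v\,ds<\infty$. So $v(\gamma,\cdot)$ is finite and absolutely continuous, with

$$\partial_tv=\kappa v-\min_uG_v,\qquad v(\gamma,T)=1.\tag{7}$$

Moreover $\min_uG_v\ge\hat\lambda\int v(\gamma\oplus(s,z),s)F(dz)$, so the value just after the next claim is a.s. finite. If the problem is well posed, induction shows that these facts hold a.s. at every visited history.

Put $\Theta_t(z)=v(\gamma_{t-}\oplus(t,z),t)-v(\gamma_{t-},t)$, and set it to zero on the null set where a term is infinite. Then

$$f^u=G_v(\cdot,u)-\kappa V_--\hat\lambda\int\Theta\,dF .$$

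The integrability required of a solution follows. Equation (7) is (2) between claims, and the jumps agree by the definition of $\Theta$.

**Step 4: a localised identity.** Let $(Y,\Theta)$ be any solution, $u$ any strategy, and $D=D^u$. The product rule gives

$$d(DY)=D_-\!\int\Theta\,d\tilde m+D\big(a(q(u)-c)Y-f\big)dt+D_-\!\int(e^{a\Phi(z,u)}-1)(Y_-+\Theta)\,dm.\tag{8}$$

Let $\tau_n$ be the first time, capped at $T$, at which

$$\int_0^tD\Big(|f|+a(q^{\max}+c)Y+\hat\lambda\int|\Theta|dF\Big)ds$$

reaches $n$. Almost surely, $\tau_n=T$ for all large $n$.

Up to $\tau_n$, the first term of (8) integrates to a martingale and the second to a bounded process. The third has a nonnegative integrand, so under conditional expectation we may replace $m$ by its compensator. Thus, for $s\le t$ and with values in $[0,\infty]$,

$$E[(DY)_{t\wedge\tau_n}\mid\mathcal H_s]=(DY)_{s\wedge\tau_n}+E\Big[\int_{s\wedge\tau_n}^{t\wedge\tau_n}D\,\Delta^u\,dt'\,\Big|\,\mathcal H_s\Big].\tag{9}$$

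**Step 5: conclusion.** Given a solution, Lemma 5(b) provides a strategy with $\Delta^u=0$. For any strategy with $\Delta^u=0$ a.e., (9) and Fatou's lemma give

$$E[D^u_T\mid\mathcal H_s]\le D^u_sY_s .$$

Hence $J(u)\le Y_0<\infty$ and $V\le Y$. With Step 3, this proves the equivalence and (a). Applied to $Y=V$, it also shows that $\Delta^u=0$ a.e. implies optimality.

For admissible $u$ we have $0\le D^u_tV_t\le E[D^u_T\mid\mathcal H_t]$, so $D^uV$ is of class (D). Letting $n\to\infty$ in (9) gives (3), which completes (c).

Finally, suppose that $D^{u^*}Y$ is of class (D). Then (9) and (6) give

$$D_s^{u^*}Y_s\le E[D_T^{u^*}\mid\mathcal H_s]=D_s^{u^*}V_s.$$

With (a), this proves (b). ∎

## 5. Proof of Theorem 2(a)

We first remove the filter from the cost. Define

$$\Gamma^u_t=\int_0^te^{r(T-s)}(\bar q(s,u_s)-\bar c(s))\mu_s\,ds+\int_0^t\!\!\int e^{r(T-s)}\Phi(z,u_s)\,m(ds,dz).$$

By (P) and (5), there is a light $R_1$ such that, for all $t$ and $u$,

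$$\big|\log(D^u_T/D^u_t)-\eta(\Gamma^u_T-\Gamma^u_t)\big|\le R_1.\tag{10}$$

Let $\eta'>0$ and $a'_t=\eta'e^{r(T-t)}$. Let $B$ be absolutely continuous with $B(T)=0$, and put $g=\alpha B-B'$. Write

$$k_s=a'_s(\bar q(s,u_s)-\bar c(s)),\qquad x_s(z)=a'_s\Phi(z,u_s)+B(s)\ell(z).$$

We have $d(B\mu)=(\alpha\beta B-g\mu)dt+\int B\ell\,dm$. Integrating over $(t,T]$ gives the pathwise identity

$$\eta'(\Gamma^u_T-\Gamma^u_t)=B(t)\mu_t+\alpha\beta\int_t^TB\,ds+\int_t^T(k-g)\mu\,ds+\int_t^T\!\!\int x\,dm.\tag{11}$$

### Well-posedness for $\eta<\eta^*$

Choose $\eta'>\eta$ for which (4) has a solution $B$. Let $u$ be a deterministic Borel minimiser in $h_{\eta'}(s,B(s))$. Then

$$M(s):=g(s)-k_s=\int(e^{x_s}-1)\,dF$$

is deterministic and integrable on $[0,T]$. The process

$$\mathcal E_t=\exp\Big(\int_0^t\!\!\int x\,dm-\int_0^tM\hat\lambda\,ds\Big)$$

is a positive local martingale, hence a supermartingale.

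The last two terms of (11) add up to $\log(\mathcal E_T/\mathcal E_t)+\int_t^TM(\hat\lambda-\mu)ds$. The last integral is at most $\Sigma\int_0^T|M|ds$, which is light. Put $\vartheta=\eta/\eta'<1$. By (10), there is a light $R_2$ with

$$D^u_T/D^u_t\le e^{R_2}\big(e^{B(t)\mu_t}\mathcal E_T/\mathcal E_t\big)^\vartheta\quad\text{for all }t .$$

The conditional Hölder inequality yields

$$V_t\le e^{\vartheta B(t)\mu_t}\,E\big[e^{R_2/(1-\vartheta)}\mid\mathcal H_t\big]^{1-\vartheta}.\tag{12}$$

In particular, $V_0<\infty$.

### Well-posedness implies $\eta\le\eta^*$

Let $J(u)<\infty$ and $0<\eta'<\eta$. We show that (4) is solvable at $\eta'$.

By (10) and Hölder's inequality, $Ee^{\eta'\Gamma^u_T}<\infty$. Let $P_0$ be the law of $m$ given that no shock occurs in $[0,T]$. This event has probability $e^{-\rho T}$, so

$$A:=\log E_0e^{\eta'\Gamma_T^u}<\infty .$$

Under $P_0$, the compensator of $m$ is $\mu_{t-}F(dz)dt$.

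*A truncated equation.* For $n\ge1$, put

$$e_n(x)=\max_{0<\psi\le n}\psi(1+x-\log\psi).$$

The maximum is attained at $\psi=e^x\wedge n$. The function $e_n$ is positive, increasing and $n$-Lipschitz, and $e_n(x)\uparrow e^x$.

Define $h^n$ like $h_{\eta'}$, with the exponential under the integral replaced by $e_n$. First moments ensure that $h^n(\cdot,0)$ is bounded and that $h^n$ is uniformly Lipschitz in $b$. Thus

$$B_n(t)=\int_t^Te^{-\alpha(s-t)}h^n(s,B_n(s))\,ds\tag{13}$$

has a unique solution. By ODE comparison, $B_n$ increases with $n$. Also $h^n\ge-c_0$, where $c_0=1+a_0'\sup\bar c$. Hence

$$-c_0T\le B_n(t)\le e^{\alpha T}(B_n(0)+c_0T).\tag{14}$$

*A bound on $B_n(0)$.* Use $B=B_n$ in (11), so that $g(s)=h^n(s,B_n(s))$. Put $\psi_s(z)=e^{x_s(z)}\wedge n$. Let $\tilde P$ be the law of the point process with compensator $\mu_{s-}\psi_s(z)F(dz)ds$.

Since $\psi\le n$ and $E\ell(Z)<\infty$, Gronwall's lemma shows that this process does not explode and that $\tilde E\int_0^T\mu\,ds<\infty$. Comparing the likelihoods of finite histories shows that $\tilde P$ is equivalent to $P_0$, with density

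$$L=\exp\Big(\int_0^T\!\!\int\log\psi\,dm-\int_0^T\mu\int(\psi-1)\,dF\,ds\Big).$$

By (11),

$$\begin{aligned}\eta'\Gamma^u_T-\log L={}&B_n(0)\lambda_0+\alpha\beta\int_0^TB_n\,ds\\&+\int_0^T\Big(k-g+\int(\psi-1)dF\Big)\mu\,ds+\int_0^T\!\!\int(x-\log\psi)\,dm.\end{aligned}$$

The bracket is bounded and $x-\log\psi\ge0$. Since $\psi(1+x-\log\psi)=e_n(x)$, the $\tilde P$-expectation of the second line equals

$$\tilde E\int_0^T\Big(k_s+\int(e_n(x_s)-1)\,dF-h^n(s,B_n(s))\Big)\mu_s\,ds .$$

This is nonnegative, because $h^n$ is a minimum over contracts. Jensen's inequality now gives

$$A=\log\tilde E\,e^{\eta'\Gamma_T^u-\log L}\ \ge\ B_n(0)\lambda_0+\alpha\beta\int_0^TB_n\,ds .$$

*Passage to the limit.* The last inequality and (14) show that the $B_n$ are uniformly bounded. So they increase to a bounded function $B$.

For each $s$, the functions of $u$ minimised in $h^n(s,B_n(s))$ are continuous. They increase to the function minimised in $h_{\eta'}(s,B(s))$. Lemma 5(a) and monotone convergence in (13) give

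$$B(t)=\int_t^Te^{-\alpha(s-t)}h_{\eta'}(s,B(s))\,ds .$$

The integrand is bounded below and $B(0)<\infty$, so $B$ is absolutely continuous and solves (4) at $\eta'$. As $\eta'<\eta$ was arbitrary, $\eta\le\eta^*$. ∎

## 6. The critical case and uniqueness

Exponential moments of $\Lambda_T$ can be infinite. The next lemma avoids them by working on short intervals.

**Lemma 6.** Assume (E1). Let $X\in\mathcal G$ be defined on $[t_1,T]$. Suppose there are stopping times $\tau_n\in[t_1,T]$, a.s. eventually equal to $T$, such that

$$X_{s\wedge\tau_n}\le E[X_{t\wedge\tau_n}\mid\mathcal H_s]\quad\text{for }t_1\le s\le t\le T.$$

Then $X_s\le E[X_T\mid\mathcal H_s]$ for all $s\in[t_1,T]$.

*Proof.* Write $X_t\le\Xi e^{K\Lambda_t}$ with $\Xi\in L^p$ and $p>1$. Put $K'=Kp/(p-1)$, and define $\delta>0$ by

$$1/\delta=\int e^{K'(1+z+\ell(z))+\ell(z)}F(dz).$$

Fix $s$. For $s\le t\le(s+\delta)\wedge T$, put $b(t)=1-(t-s)/\delta\in[0,1]$. Given the shocks, the positive process

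$$\exp\big(K'\Lambda_t+b(t)\mu_t-(\alpha\beta+\bar S/\delta)(t-s)\big)$$

has relative drift at most

$$-\mu_t/\delta+\alpha\beta+(\mu_t+S_t)/\delta-\alpha\beta-\bar S/\delta\le0 .$$

Let $A_j=\{\Lambda_s\le j\}\in\mathcal H_s$. Localisation, Fatou's lemma and (5) give

$$E\big[1_{A_j}e^{K'\Lambda_t}\big]\le E\big[1_{A_j}e^{K'\Lambda_s+\mu_s+\alpha\beta\delta+\bar S}\big]<\infty .$$

By Hölder's inequality, $1_{A_j}\Xi e^{K\Lambda_t}$ is integrable. It dominates $1_{A_j}X_{t\wedge\tau_n}$. Letting $n\to\infty$ and then $j\to\infty$ gives $X_s\le E[X_t\mid\mathcal H_s]$ whenever $t-s\le\delta$.

Since $\delta$ does not depend on $s$, finitely many applications of the tower property for nonnegative variables finish the proof. ∎

### Proof of Theorem 2(b) and (c)

Under (E1), $h_\eta(t,b)$ is locally bounded and locally Lipschitz in $(\eta,b)$, uniformly in $t$. If (4) is solvable at $\eta$, continuous dependence makes it solvable at a slightly larger value. Then $\eta<\eta^*$, and the problem is well posed. This direction does not use the sign of $h_\eta(t,0)$.

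Now suppose that $h_\eta(\cdot,0)\ge0$ and that (4) is not solvable. By comparison with zero, its maximal solution is nonnegative. So it lives on some interval $(t_0,T]$ with $t_0\ge0$, and $B(t)\to\infty$ as $t\downarrow t_0$. Since $h_\eta$ increases in $b$, we also have $g(t):=h_\eta(t,B(t))\ge0$.

Fix $t_1>t_0$ and a strategy $u$. On $[t_1,T]$, the process $X=D^ue^{B\mu}$ belongs to $\mathcal G$, by (5). Since $R=0$, its relative drift is at least

$$\alpha\beta B-g\mu+g\hat\lambda\ \ge\ 0 .$$

Lemma 6 gives $e^{B(t_1)\mu_{t_1}}\le E[D^u_T/D^u_{t_1}\mid\mathcal H_{t_1}]$. Take $u=u^*$ and restrict to the event of no claims up to $t_1$, which has positive probability. Then

$$v(\emptyset,t_1)\ge e^{(\lambda_0\wedge\beta)B(t_1)}\longrightarrow\infty\quad\text{as }t_1\downarrow t_0 .$$

In a well-posed problem, $v(\emptyset,\cdot)$ is bounded, by Step 3 of Section 4. So the problem is not well posed. This proves (b).

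In (c), equation (4) is autonomous, and its solution is bounded below as in (14). There are two cases.

- If $h_\eta(b_0)\le\alpha b_0$ for some $b_0\ge0$, comparison gives $B\le b_0$. Then (4) is solvable, and the problem is well posed, for every $T$.
- Otherwise $h_\eta(0)>0$ and $T-t=\int_0^{B(t)}db/(h_\eta(b)-\alpha b)$. So (4) is solvable exactly when $T<T^*(\eta)$, and (b) applies. ∎

### Proof of Theorem 3

**(a)** By Hölder's inequality, $\mathcal G$ is stable under multiplication by nonnegative processes bounded by $e^{K\Lambda_t+R''}$ with $R''$ light. By (Q), both $D^u$ and $\exp(a_0\int_0^\cdot q^{\max}ds)$ are such processes.

Let $Y\in\mathcal G$ be a solution. The problem is well posed by Theorem 1, and $D^{u^*}Y\in\mathcal G$. Then (9), Lemma 6 and (6) give $Y\le V$. So $Y=V$ by minimality. This argument uses only that $D^{u^*}Y\in\mathcal G$.

If (P) holds and $\eta<\eta^*$, then (12), (5) and Doob's inequality give $V\in\mathcal G$.

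**(c)** Let $(W,\Psi)$ be a square-integrable solution of (1). The driver is bounded in absolute value by $a_0q^{\max}|W|+\hat\lambda(|W|+\int|\Psi|dF)$. Pathwise Gronwall gives

$$|W_t|\le\Xi\exp\Big(a_0\int_0^tq^{\max}_sds\Big),\tag{15}$$

where

$$\Xi=|W_0|+\sup_t\Big|\int_0^t\!\!\int\Psi\,d\tilde m\Big|+\int_0^T\hat\lambda\Big(|W|+\int|\Psi|dF\Big)ds .$$

The supremum is in $L^2$ by Doob's inequality. By Cauchy–Schwarz, the last term is at most

$$\Big(\int_0^T\hat\lambda^2ds\Big)^{1/2}\Big(\int_0^TW^2ds\Big)^{1/2}+\Big(\int_0^T\hat\lambda\,ds\Big)^{1/2}\Big(\int_0^T\hat\lambda\int\Psi^2dF\,ds\Big)^{1/2}.$$

The generator of $\lambda=\mu+S$ maps $\lambda^k$ to a polynomial of degree at most $k$. Stopping and Gronwall's lemma give $E\int_0^T\lambda^kds<\infty$ for all $k$, as in [1, Proposition 2.10]. By Jensen's inequality the same holds for $\hat\lambda$. Hölder's inequality now gives $\Xi\in L^p$ for all $p<2$.

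So far (E2) has not been used. Under (E2), (15) at $t=T$ proves (c).

**(b)** Consider the substitution

$$W=D^\circ Y,\qquad W_-+\Psi(z)=D^\circ_-e^{az}(Y_-+\Theta(z)).$$

Wherever $f^{u^\circ}$ is finite, it gives $\tilde f^u=D^\circ_-(f^{u^\circ}-f^u)$. If $\int_0^T\Delta^{u^\circ}dt<\infty$, then (8) with $u=u^\circ$ becomes

$$dW=D^\circ\Delta^{u^\circ}dt+\int\Psi\,d\tilde m ,$$

which is (1). The computation reverses, because $W\ge0$ forces $W_-+\Psi\ge0$ a.e., and $\hat\lambda\int|\Psi|dF$ is integrable in time. So nonnegative solutions of (1) correspond to solutions of (2) with $\int_0^T\Delta^{u^\circ}dt<\infty$ a.s. Maximisers of $\tilde f^u$ correspond to minimisers of $f^u$.

*Existence.* If $\xi\in L^2$, then $u^\circ$ is admissible. By (3), $W=D^\circ V$ solves (1). Since $0\le W_t\le E[\xi\mid\mathcal H_t]$, we have $\sup_tW_t\in L^2$. In the identity

$$W_t^2=W_0^2+2\int_0^tW_-\,dW+\int_0^t\!\!\int\Psi^2\,dm,$$

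the middle term is a local martingale plus an increasing process. Localising gives $E\int_0^T\!\int\Psi^2dm\le E\sup_tW_t^2$. So the solution is square-integrable.

*Uniqueness.* A nonnegative square-integrable solution lies in $\mathcal G$, by (15) and (Q). The corresponding $Y$ satisfies

$$D^{u^*}_tY_t\le W_t\exp\Big(a_0\int_0^tq^{\max}_sds\Big),$$

so $D^{u^*}Y\in\mathcal G$. The argument of (a) gives $Y=V$. The statement about optimal strategies is Theorem 1(c). ∎

### Proof of Corollary 4

Choose $\varepsilon>0$ such that $p_0=P(Z\ge\varepsilon,\ \ell(Z)\ge\varepsilon)>0$. Apply Theorem 2(c) to two auxiliary problems, each with a single contract and $r=c=0$.

- For $\Phi=z$ and $q=0$, the cost is $Ee^{\eta C_T}$. For $b\ge0$ we have $h_\eta(b)\ge p_0e^{\varepsilon(\eta+b)}-1$.
- For $\Phi=0$ and $q=\hat\lambda$, the cost is $Ee^{\eta\int_0^T\hat\lambda dt}$. For $b\ge0$ we have $h_\eta(b)\ge\eta+p_0e^{\varepsilon b}-1$.

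In both cases $T^*(\eta)\to0$ as $\eta\to\infty$, by dominated convergence. So both costs are infinite for large $\eta$.

With bounded premiums, $\xi\ge e^{-a_0T\sup c}\,e^{\eta C_T}$ is then not integrable. Theorem 3(c) excludes square-integrable solutions of (1). Under the expected value principle, $q^{\max}$ is a positive multiple of $\hat\lambda$, so (E2) fails. ∎

## 7. Examples and limits of the results

**A concrete counterexample to [1].** Take $Z=\zeta=\ell=1$, $\alpha=2$, $T=1$ and $\eta=\log4$. Use proportional reinsurance $\Phi=uz$, $u\in[0,1]$, with $c=1$ and $q(u)=2(1-u)$. All assumptions of [1] hold for any $r,\rho>0$.

Since $4e^b-1-2b\ge2e^b$, the first auxiliary problem above has $T^*\le1/2$. Hence $E\xi=\infty$, and (1) has no square-integrable solution. Full reinsurance makes $D^u$ bounded, so Theorem 1 still solves this problem.

**Heavy tails throughout.** Suppose that $R=0$ and $h_\eta(t,0)\le0$ for all $t$. A deterministic minimiser in $h_\eta(t,0)$ makes $D^u$ a nonnegative local supermartingale. So $V\le1$, with no tail assumption beyond first moments.

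For example, take excess-of-loss contracts $\Phi=z\wedge u$, $u\in[0,\infty]$, with

$$\bar c=(1+\theta_I)EZ,\qquad \bar q(u)=(1+\theta_R)E(Z-u)^+,\qquad\theta_I,\theta_R>0 .$$

Fix a finite $u$. As $\eta\downarrow0$, the expression minimised in $h_\eta(t,0)$, divided by $a_t$, tends uniformly in $t$ to $\theta_RE(Z-u)^+-\theta_IEZ$. This is negative for large $u$. So Theorem 1 applies for all small $\eta$, even when $Z$, $\ell(Z)$ and $\zeta$ are all Pareto with infinite variance.

**Some uniqueness class is needed.** Take $\rho=0$, $\ell=0$, $\lambda_0=\beta=1$ and $\Phi=q=c=0$. Then the claim count $N$ is standard Poisson, $f=0$ and $V=1$. The process

$$L_t=(N_t!)^2\exp\int_0^t\big(1-(1+N_s)^2\big)ds$$

is a positive local martingale. Its mean $EL_T$ is the probability that a birth process with rates $(n+1)^2$ has not exploded by time $T$, so $EL_T<1$. By martingale representation [10], $Y_t=1+L_t-E[L_T\mid\mathcal H_t]$ is a second solution of (2). It is bounded by $1+e^T(N_t!)^2$.

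**Lightness of $\zeta$ is needed in Theorem 2.** Take $\rho>0$, $\ell=0$, $Z=1$, $r=0$, no premiums and no reinsurance. Then $\eta^*=\infty$. However,

$$J=E\exp\Big((e^\eta-1)\int_0^T(\mu+S)\,dt\Big)$$

is infinite for large $\eta$ whenever $\zeta$ is not light.

**What is not settled.** We do not decide well-posedness at $\eta=\eta^*$ outside the cases of Theorem 2(b) and (c). We also give no threshold formula when $\zeta$ is not light. Theorem 1 holds in both situations.
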